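\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title{On metastable sets of systems with a rough symmetry.\\ A proof by balance of flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Freidlin's theorem on the metastable sets of a randomly perturbed dynamical system whose transition costs may have ties. The process is observed at an independent geometric time. The exponents of its distribution at this time satisfy one balance relation, and an elementary induction shows that they vanish exactly on the main set given by the hierarchy of Markov chains. Harnack's inequality carries the result over to a deterministic time. The proof uses no $i$-graphs, invariant measures, mixing estimates, or exit times from chains.
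\end{abstract}

\section{Small noise and rough symmetry}

Let the dynamical system
\begin{equation}\label{ode}
\dot x_t=b(x_t),\qquad x_t\in\RR^d,
\end{equation}
have asymptotically stable equilibria $K_j$, $j\in\cL=\{1,\dots,l\}$, and let $X_t=X^\ep_t$ be its random perturbation:
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt\ep\,\sigma(X_t)\,dW_t .
\end{equation}
The field $b$ and the matrix $a=\sigma\sigma^*$ have bounded continuous first derivatives, and $a$ is positive definite at each point. The action of a path and the cost of a transition are
\[
S_{0T}(\varphi)=\frac12\int_0^T a^{-1}(\varphi_s)\big(\dot\varphi_s-b(\varphi_s)\big)\cdot\big(\dot\varphi_s-b(\varphi_s)\big)\,ds,
\]
\[
V(y,z)=\inf\{S_{0T}(\varphi):\varphi_0=y,\ \varphi_T=z,\ T\ge0\}.
\]
Put $V_{jk}=V(K_j,K_k)$, and let $V(E,F)$ be the infimum of $V$ over $E\times F$.

When certain minima formed from the numbers $V_{jk}$ are attained at single points, the position of $X$ at times of order $e^{\lambda/\ep}$ is described by the hierarchy of cycles (\cite{F77}, \cite[Ch.~6]{FW}; see also \cite{HS}). Ties in these minima can, however, survive every change of the matrix $a$. Freidlin \cite{F14} called this a rough symmetry and replaced the cycles by a hierarchy of Markov chains. His main result, Theorem~4.1 of \cite{F14}, concerns a chain that contains the initial state. If $\lambda$ lies between the convergence rate and the exit rate of this chain, then at time $e^{\lambda/\ep}$ the process is near its main set. This is the theorem that we prove.

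The argument outlined in \cite{F14} finds the invariant measure of a chain by means of $i$-graphs, estimates the speed of convergence to it, and then finds the time and place of exit. It refers to \cite{FW} for carrying these estimates through the ranks and for passing to the diffusion. Later treatments of ties in finite Markov chains \cite{BL,FK,GC,LX} also proceed by successive reductions of the state space. Given information on the pre-exponential factors, one can find the limiting distributions as well; see \cite{FK}, and \cite{LLS} for diffusions with a Gibbs invariant measure.

Here the probabilistic estimates are made once, without reference to the hierarchy, and the induction on the rank involves only real numbers. Two earlier ideas lie behind this. Trouv\'e \cite{T} and Catoni \cite{C} described the cycles of a finite chain through the exponents of its invariant measure (see also \cite{CNS}). Our Lemma~\ref{alg} is a version of that description with a source and killing. The law at a geometric time is a resolvent, and resolvents were made a general tool for metastability by Landim, Marcondes and Seo \cite{LMS}. They study the backward equation on the critical time scales, while we need only the exponents in the forward equation between those scales.

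The function $V$ satisfies the triangle inequality. It is continuous, because in a bounded set the segment from $y$ to $z$, traversed at unit speed, has action $O(|y-z|)$. We assume the following.
\begin{enumerate}[(A)]
\item $\min_j V(z,K_j)=0$ for every $z\in\RR^d$.
\item There are compact invariant sets $Q_1,\dots,Q_h$ such that $V=0$ on each $Q_q\times Q_q$ and every forward trajectory of \eqref{ode} comes arbitrarily close to their union.
\item $V(K_1,z)\to\infty$ as $|z|\to\infty$.
\end{enumerate}

These conditions make the setting of \cite{F14} explicit. In Section~3 of that paper every point off the separatrix surfaces is attracted to some $K_j$, which gives (A) by continuity. In its Section~1 the flow has finitely many ergodic invariant probability measures, and their supports can serve as the sets $Q_q$. Indeed, $V(K_1,\cdot)$ does not increase along trajectories, so by (C) they are bounded and the closure of each contains such a support. A support, in turn, contains a trajectory that visits each of its open subsets at arbitrarily large times, so it is compact and $V$ vanishes on it. Condition (B) also follows from the usual assumption of \cite[Ch.~6]{FW} that the $\omega$-limit sets lie in finitely many equivalence classes.

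Condition (C) follows from the assumption, made in Section~2 of \cite{F14}, that $b(z)\cdot z\le-c|z|$ for large $|z|$. Since $a(z)=O(|z|)$, the derivative of $\ln|\varphi_s|$ is then at most a constant times the integrand of the action. No condition at infinity is repeated in Theorem~4.1 of \cite{F14}, but one is necessary. For $d=1$, $a=1$ and $b(z)=z(1-z^2)e^{-z^2}$ the potential is bounded, so Nash's inequality bounds the transition density by $e^{c/\ep}t^{-1/2}$. For large $\lambda$ the process is then far from both stable equilibria.

Section~2 contains the local estimates, Section~3 the hierarchy and the balance relation, and Section~4 the theorem. Apart from basic facts on diffusions, we quote only the large deviation principle on a fixed time interval and the parabolic Harnack inequality. We write $f\preccurlyeq g$ if $\limsup_{\ep\downarrow0}\ep\ln(f/g)\le0$, and $f\asymp g$ if also $g\preccurlyeq f$.

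\section{Transitions in subexponential time}

We use the large deviation principle in the following form (\cite[Ch.~5]{FW}, \cite[Corollary 5.6.15]{DZ}; our coefficients grow at most linearly, so the usual truncation applies). Let $T$ be fixed and $E\subset\RR^d$ be compact. The sets $\{\varphi:\varphi_0\in E,\ S_{0T}(\varphi)\le s\}$ are compact in $C([0,T],\RR^d)$, and for closed $\Gamma$ and open $O$ in this space
\begin{align}
\limsup_{\ep\downarrow0}\ep\ln\sup_{y\in E}P_y\{X\in\Gamma\}&\le-\inf\{S_{0T}(\varphi):\varphi\in\Gamma,\ \varphi_0\in E\},\label{up}\\
\liminf_{\ep\downarrow0}\ep\ln\inf_{y\in E}P_y\{X\in O\}&\ge-\sup_{y\in E}\inf\{S_{0T}(\varphi):\varphi\in O,\ \varphi_0=y\}.\label{low}
\end{align}

Asymptotic stability implies that
\begin{equation}\label{pos}
V(K_j,F)>0\quad\text{if $F$ is closed and }K_j\notin F .
\end{equation}
To see this, choose $\eta$ and $t_0$ so that the trajectories starting in the $\eta$-ball about $K_j$ keep a distance greater than $\eta$ from $F$ and lie in the $\eta/2$-ball at time $t_0$. By Gronwall's inequality, a path from $K_j$ with small enough total action is in the $\eta$-ball at each multiple of $t_0$ and never meets $F$.

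Let $\tau_F=\inf\{t\ge0:X_t\in F\}$. The first lemma, a variant of the estimates in \cite[\S\S6.1--6.2]{FW}, extends the upper bound to long time intervals.

\begin{lem}\label{long}
For nonempty sets $E$ compact and $F$ closed, and for $\kappa>0$,
\[
\limsup_{\ep\downarrow0}\ep\ln\sup_{y\in E}P_y\{\tau_F\le e^{\kappa/\ep}\}\le-V(E,F)+h\kappa .
\]
\end{lem}

\begin{proof}
Put $v=V(E,F)$ and $R=e^{\kappa/\ep}$. By (C), we can add to $F$ the exterior of a large closed ball $D\supset E$, together with $\partial D$, without changing $v$. Then $X$ stays in $D$ until $\tau_F$. Fix $\eta>0$, and choose bounded open sets $G_q\supset Q_q$ with $V\le\eta$ on $G_q\times G_q$. Let $G$ be their union.

Let $\Gamma_n$ be the closed set of paths $[0,n]\to D$ that are outside $G$ at the times $1,\dots,n$. By (B) and the invariance of the $Q_q$, each trajectory of \eqref{ode} is in $G$ at some positive integer time. By compactness of $D$, some $\Gamma_{n_0}$ contains no trajectory. The action is therefore at least some $c>0$ on $\Gamma_{n_0}$, and at least $kc$ on $\Gamma_{kn_0}$. Choose $n_1$ so that its infimum over $\Gamma_{n_1}$ exceeds $v$. By \eqref{up}, the probability that $X_{t+\cdot}\in\Gamma_{n_1}$ for some integer $t\le R$ is at most $(R+1)e^{-v/\ep}$ for small $\ep$.

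Suppose that this does not happen and that $\tau_F\le R$. We erase the loops of the path. Start with $t_0=0$. Given $t_k$, stop if $\tau_F\le t_k+n_1$. Otherwise $X$ is in some $G_{q_{k+1}}$ at an integer time $s_{k+1}\in(t_k,t_k+n_1]$. Let $t_{k+1}$ be the last integer time not exceeding $\tau_F$ at which $X\in G_{q_{k+1}}$. The indices $q_1,q_2,\dots$ are distinct, so we stop at some $k\le h$. During the non-overlapping intervals
\[
[t_0,s_1],\ \dots,\ [t_{k-1},s_k],\ [t_k,t_k+n_1],
\]
each of length at most $n_1$, the process passes from $E$ to $G_{q_1}$, from $G_{q_1}$ to $G_{q_2}$, and so on, and finally to $F$. By the triangle inequality, the costs of these $k+1$ passages add up to at least $v-k\eta$. For any fixed choice of the times and indices, the Markov property and \eqref{up} thus bound the probability of these passages by $e^{-(v-(2h+1)\eta)/\ep}$. There are $O(R^h)$ choices, and $\eta$ is arbitrary.
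\end{proof}

\begin{lem}\label{loc}
Let $F\ne\emptyset$ be closed and let $x$ be attracted to $K_i$. There are radii $\rho(\ep)\to0$ and integers $1\le L(\ep)\le R(\ep)$, with $R\asymp1$, for which the following holds. Let $B_j$ be the closed $\rho$-ball about $K_j$, and let $B=\bigcup_jB_j$. Then, for $j,k\in\cL$ and uniformly in $y\in B_j$,
\begin{enumerate}[(a)]
\item $P_y\{\tau_F\le R\}\preccurlyeq e^{-V(K_j,F)/\ep}$ and $P_y\{\tau_{B_k}\le R\}\preccurlyeq e^{-V_{jk}/\ep}$;
\item $P_y\{X_L\in B_k\}\succcurlyeq e^{-V_{jk}/\ep}$;
\item $\ep\ln P_y\{X_n\notin B\text{ for }n=1,\dots,R\}\to-\infty$;
\item $P_x\{X_L\in B_i\}\to1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\gamma\in(0,1)$ and put $R=\lfloor e^{\gamma/\ep}\rfloor$. Choose $\rho\le\gamma$ so that the balls are disjoint and every segment within a ball has action at most $\gamma$. By Lemma~\ref{long}, the bounds in (a) hold for small $\ep$ up to the factor $e^{(h+3)\gamma/\ep}$.

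From $y\in B_j$, go straight to $K_j$, follow a nearly optimal path to $K_k$, and rest there. For any large fixed $L$ this gives a path on $[0,L]$ with action at most $V_{jk}+2\gamma$. By \eqref{low}, (b) holds up to the same factor. If $L$ is large, the trajectory of \eqref{ode} from $x$ is in the interior of $B_i$ at time $L$, so the probability in (d) exceeds $1-\gamma$ for small $\ep$.

By (C) and Lemma~\ref{long}, there is a closed ball $D$ such that the process started in $B$ leaves $D$ by time $R$ with probability at most $e^{-2/(\gamma\ep)}$. By (A), each $z\in D$ is joined to some $K_j$ by a path of action less than $\gamma/4$. Preceded by a short segment, this path serves a neighborhood of $z$ with action less than $\gamma/3$. Cover $D$ by finitely many such neighborhoods, and give all the paths one integer duration $n_2$ by resting at their ends. Then \eqref{low} gives $P_z\{X_{n_2}\in B\}\ge e^{-\gamma/(2\ep)}$ for all $z\in D$. Hence, for small $\ep$, the probability in (c) is at most
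\[
e^{-2/(\gamma\ep)}+\big(1-e^{-\gamma/(2\ep)}\big)^{\lfloor R/n_2\rfloor}\le e^{-1/(\gamma\ep)}.
\]

For each $\gamma$, all these estimates, and also $L\le R$, hold when $\ep<\ep_0(\gamma)$. Now let $\gamma=\gamma(\ep)$ tend to zero so slowly that $\ep<\ep_0(\gamma(\ep))$.
\end{proof}

\section{The hierarchy and the balance relation}

We recall the construction of \cite[Section 3]{F14}, identifying a chain with the subset of $\cL$ that it covers. The chains of each rank form a partition of $\cL$. Those of rank $0$ are the points, with
\[
V^0(\{j\},\{k\})=V_{jk},\qquad r(\{j\})=0,\qquad M(\{j\})=\{j\}.
\]
The \emph{exit rate} of a chain $A$ of rank $m$ is $e(A)=\min_{A'\ne A}V^m(A,A')$, where $A'$ runs over the chains of that rank; $e(\cL)=\infty$. Draw an arrow $A\to A'$ to every minimizer $A'$. A chain $C$ of rank $m+1$ is the union of a maximal class of chains of rank $m$ that can be reached from one another along arrows. The members of the class are the \emph{states} of $C$; there may be only one. With $A$ and $A'$ running over the states of $C$ and of another chain $C'$ of rank $m+1$, put
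\begin{equation}\label{hier}
\begin{gathered}
r(C)=\max_A e(A),\qquad M(C)=\bigcup_{A:\,e(A)=r(C)}M(A),\\
V^{m+1}(C,C')=r(C)+\min_{A,A'}\big(V^m(A,A')-e(A)\big).
\end{gathered}
\end{equation}
The number $r(C)$ is the \emph{convergence rate} of $C$, and $M(C)$ is its \emph{main set}. Note that $r(C)\le e(C)$. The arrows always contain a cycle, so the number of chains decreases, and the construction stops when the single chain $\cL$ is reached.

In \cite{F14} the formulas are written for rank one and continued by induction, and the main set is a collection of states of $C$. In \eqref{hier} we descend from these states to their own main equilibria. This gives the smallest set, and so the strongest reading of the theorem.

Given real numbers $w_j$, $j\in\cL$, put
\[
w(A)=\min_{j\in A}w_j,\qquad H(A,A')=\min_{j\in A,\ k\in A'}(w_j+V_{jk}).
\]
Let $i\in\cL$ and $\beta>0$. We say that $w$ satisfies the \emph{balance relation} if $w(\cL)=0$ and, for every nonempty proper subset $A\subset\cL$,
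\begin{equation}\label{bal}
\min\{w(A)+\beta,\ H(A,A^c)\}\le H(A^c,A),\qquad\text{with equality if }i\notin A .
\end{equation}
Think of a mass $e^{-w_j/\ep}$ at each $j$, killed at the rate $e^{-\beta/\ep}$ and fed by a source at $i$. Then \eqref{bal} says that whatever flows into $A$ is either killed or flows out.

\begin{lem}\label{alg}
Let $w$ satisfy the balance relation, and let $C\ni i$ be a chain with $r(C)<\beta<e(C)$. Then $M(C)=\{j\in\cL:w_j=0\}$.
\end{lem}

\begin{proof}
We show by induction on $m$ that every chain $C$ of rank $m$ with $r(C)<\beta$, whether or not it contains $i$, satisfies
\begin{equation}\label{ind}
M(C)=\{j\in C:w_j=w(C)\},\qquad V^m(C,C')=H(C,C')-w(C)
\end{equation}
for all other chains $C'$ of rank $m$. This is trivial for $m=0$.

Let $C$ have rank $m+1$. Each state $A$ of $C$ has $r(A)\le e(A)\le r(C)<\beta$. So \eqref{ind} holds for $A$, and in particular $H(A,A^c)=w(A)+e(A)$. If $A\to A'$ is an arrow between states of $C$, then \eqref{bal} for the set $A'$, together with $e(A')<\beta$, gives
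\[
w(A')+e(A')\le H\big((A')^c,A'\big)\le H(A,A')=w(A)+e(A).
\]
Any two states of $C$ are joined by arrows in both directions, so $w(A)+e(A)$ is the same for all of them. Therefore
\[
r(C)-e(A)=w(A)-w(C).
\]
Substituting this and the inductive hypothesis into \eqref{hier} gives \eqref{ind} for $C$.

Now let $C$ be as in the lemma. If $C=\cL$, we are done. Otherwise the equality in \eqref{bal} for the set $C^c$ gives
\[
w(C^c)+\beta\ge H(C,C^c)=w(C)+e(C)>w(C)+\beta .
\]
Thus all the minima of $w$ lie in $C$, and \eqref{ind} identifies them.
\end{proof}

We now obtain a solution of the balance relation from the diffusion. Keep the notation of Lemma~\ref{loc}, and start $X$ at an arbitrary point $y_\ep\in B_i$. For an integer $n\ge0$, let $\ell_n\in\cL$ be the index of the last ball visited by the sequence $X_0,X_1,\dots,X_n$. Let $N$ be independent of $X$, with
\[
P\{N=n\}=p(1-p)^n,\quad n\ge0,\qquad p=e^{-\beta/\ep}.
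\]
For any events $E_0,E_1,\dots$ determined by $X$,
\begin{equation}\label{shift}
P(E_N)=pP(E_0)+(1-p)P(E_{N+1}),\qquad\text{and hence}\qquad P(E_{N+n})\le(1-p)^{-n}P(E_N).
\end{equation}
Every sequence $\ep\downarrow0$ has a subsequence along which the limits
\[
w_j=-\lim\ep\ln P\{X_N\in B_j\}\in[0,\infty],\qquad j\in\cL,
\]
exist.

\begin{lem}\label{flow}
Along such a subsequence, the numbers $w_j$ are finite and satisfy the balance relation. Moreover,
\begin{equation}\label{est}
P\{\ell_N=j\}\asymp e^{-w_j/\ep},\qquad
P\{X\text{ visits $F$ during }[N,N+1]\}\preccurlyeq\max_j e^{-(w_j+V(K_j,F))/\ep}.
\end{equation}
\end{lem}

\begin{proof}
Let $n\le N$ be the last integer time with $X_n\in B$. If $N\ge n+R$, then $X_{n+1},\dots,X_{n+R}$ are outside $B$. This case has probability at most
\[
\theta=\sum_{n\ge0}P\{N\ge n\}\,\sup_{y\in B}P_y\{X_1,\dots,X_R\notin B\}.
\]
Since $\sum_nP\{N\ge n\}=1/p$, Lemma~\ref{loc}(c) gives $\ep\ln\theta\to-\infty$. In the other case we sum over the values of $n$, using the Markov property at time $n$ and the bound $P\{n\le N<n+R\}\le R\,P\{N=n\}$. For every closed $F'$ this yields
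\begin{equation}\label{key}
P\{\ell_N=j,\ X\text{ visits $F'$ during }[N,N+1]\}\le R\,P\{X_N\in B_j\}\sup_{y\in B_j}P_y\{\tau_{F'}\le R\}+\theta .
\end{equation}

Taking $F'=\RR^d$ and summing over $j$, we get $\min_jw_j=0$. By Lemma~\ref{loc}(b),
\begin{equation}\label{jump}
P\{X_N\in B_j,\ X_{N+L}\in B_k\}\succcurlyeq e^{-(w_j+V_{jk})/\ep}\qquad\text{if }w_j<\infty.
\end{equation}
Since $pL\to0$, \eqref{shift} now gives $w_k\le w_j+V_{jk}$. So all the $w_k$ are finite, and $\theta$ is negligible. Both statements in \eqref{est} follow from \eqref{key} with $F'=\RR^d$ and $F'=F$, from Lemma~\ref{loc}(a), and from the fact that $X_N\in B_j$ implies $\ell_N=j$.

For a nonempty proper subset $A\subset\cL$, consider the flow $\Phi(A)=P\{\ell_N\in A,\ \ell_{N+1}\notin A\}$. We claim that
\begin{equation}\label{phi}
\Phi(A)\asymp e^{-H(A,A^c)/\ep}.
\end{equation}
If the index changes to $k$ at time $N+1$, then $X_{N+1}\in B_k$. So the upper bound follows from \eqref{key} with $F'=B_k$ and Lemma~\ref{loc}(a). For the lower bound take $j\in A$ and $k\notin A$. On the event in \eqref{jump}, the index leaves $A$ at one of the $L$ steps after time $N$. By \eqref{shift}, that event has probability at most $L(1-p)^{-L}\Phi(A)\asymp\Phi(A)$. This proves \eqref{phi}.

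Finally, $P\{\ell_{N+1}\in A\}=P\{\ell_N\in A\}-\Phi(A)+\Phi(A^c)$. Hence \eqref{shift} with $E_n=\{\ell_n\in A\}$ reads
\[
p\,P\{\ell_N\in A\}+(1-p)\,\Phi(A)=p\,\mathbf 1_{\{i\in A\}}+(1-p)\,\Phi(A^c).
\]
Comparing the exponents of the two sides by \eqref{est} and \eqref{phi} gives \eqref{bal}.
\end{proof}

\section{Metastable sets at a deterministic time}

The parabolic Harnack inequality \cite{KS} will be used in the following form. Let $v\ge0$ solve
\[
\partial_sv=\tfrac12\operatorname{tr}(\tilde a\,D^2v)+\tilde b\cdot\nabla v\qquad\text{in }\{-1<s<2,\ |\xi|<2\},
\]
where $\tilde a$ and $\tilde b$ are bounded and $\tilde a$ is uniformly positive definite. Then $v(0,0)\le c_0\,v(1,\xi)$ for $|\xi|\le1$, where $c_0\ge1$ depends only on $d$ and on the bounds for the coefficients.

For $M\subset\cL$, let $U_\delta(M)$ be the open $\delta$-neighborhood of $\{K_j:j\in M\}$.

\begin{thm}\label{main}
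Assume (A)--(C). Let $x$ be attracted to $K_i$, and let $C$ be a chain of any rank that contains $i$. If $\ep\ln T(\ep)\to\lambda$ and $r(C)<\lambda<e(C)$, then for every $\delta>0$
\[
\lim_{\ep\downarrow0}P_x\big\{X^\ep_{T(\ep)}\in U_\delta(M(C))\big\}=1 .
\]
\end{thm}

This is Theorem~4.1 of \cite{F14}. It is also assumed there that $\lambda$ exceeds the exit rate of the state of $C$ containing $i$, which follows from $\lambda>r(C)$.

\begin{proof}
Write $M=M(C)$ and $T=T(\ep)$, and apply Lemma~\ref{loc} with $F=\RR^d\setminus U_\delta(M)$. We use the geometric time twice, first with a mean much smaller than $T$ and then with a mean much larger than $T$.

\emph{The process reaches the main set.} Take $\beta\in(r(C),\lambda)$ and any starting points $y_\ep\in B_i$. By Lemmas~\ref{alg} and~\ref{flow}, every sequence $\ep\downarrow0$ has a subsequence along which $w_j>0$ for all $j\notin M$. By \eqref{est}, $P\{\ell_N\in M\}\to1$. This is uniform over starting points in $B_i$, since the $y_\ep$ were arbitrary. Also $P\{L+N\le T-1\}\to1$, because $\beta<\lambda$. By Lemma~\ref{loc}(d), the process started at $x$ therefore hits $\bigcup_{j\in M}B_j$ by time $T-1$ with probability tending to one. By the strong Markov property, it remains to show that
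\begin{equation}\label{goal}
\sup\big\{P_y\{X_t\in F\}:\ y\in B_j,\ 1\le t\le T\big\}\to0\qquad\text{for }j\in M.
\end{equation}

\emph{The process is still there at time $T$.} The function $u(t,y)=P_y\{X_t\in F\}$ solves the backward equation $\partial_tu=\frac\ep2\operatorname{tr}(a\,D^2u)+b\cdot\nabla u$ for $t>0$. For $t\ge1$ and $y\in B_j$, the function $v(s,\xi)=u(t+\ep s,y+\ep\xi)$ then solves the equation above with $\tilde a=a(y+\ep\xi)$ and $\tilde b=b(y+\ep\xi)$. The bounds for these coefficients do not depend on $\ep$. Thus $u(t,y)\le c_0\,u(t+\ep,y')$ whenever $|y-y'|\le\ep$. Taking $k=\lceil2\rho/\ep\rceil$ steps along a segment, we get
\begin{equation}\label{har}
u(t,y)\le c_0^k\,u(t+k\ep,z),\qquad y,z\in B_j,\quad t\ge1 .
\end{equation}
Here $k\ep\to0$, so $c_0^k\asymp1$.

Now take $\beta\in(\lambda,e(C))$, so that $pT\to0$, and start $X$ at $K_i$. It is enough to prove \eqref{goal} along a subsequence on which the limits $w$ exist. Integrate \eqref{har} over $z\in B_j$ with respect to the law of $X_N$, and use \eqref{shift}. For $y\in B_j$ and $1\le t\le T$ this gives
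\begin{align*}
P\{X_N\in B_j\}\,u(t,y)&\le c_0^k\,P\{X_{N+t+k\ep}\in F\}\\
&\le c_0^k\,(1-p)^{-T-1}\,P\{X\text{ visits $F$ during }[N,N+1]\}.
\end{align*}
By Lemma~\ref{alg}, $w_j=0$, that is, $P\{X_N\in B_j\}\asymp1$. So, by \eqref{est}, the supremum in \eqref{goal} is $\preccurlyeq e^{-c/\ep}$, where
\[
c=\min_{j'\in\cL}\big(w_{j'}+V(K_{j'},F)\big).
\]
For $j'\notin M$ the first term is positive by Lemma~\ref{alg}, and for $j'\in M$ the second is positive by \eqref{pos}. Hence $c>0$, and \eqref{goal} follows.
\end{proof}

As an example, take the planar system of \cite[Section 2]{F14}. Its three basins adjoin one separatrix set, on which $V$ vanishes, so that $V_{jk}=\alpha_j$ does not depend on $k\ne j$. There is a single chain of rank one, with $r=\max_j\alpha_j$ and $e=\infty$. For $\beta>r$ the balance relation forces $w_j=r-\alpha_j$: the flows out of the three wells have the same exponent. Hence for $\lambda>r$ the process is found near the equilibria with the largest $\alpha_j$. The further results of \cite{F14}, on the scales $\lambda<r$ and on the exact distribution among the wells in the nearly Hamiltonian case, are separate from Theorem~\ref{main} and are not treated here.

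The same proof applies to a finite Markov chain whose transition probabilities are $\asymp e^{-V_{jk}/\ep}$, with $V_{jk}>0$ for $j\ne k$. In that case the balls are single states, and neither Section~2 nor Harnack's inequality is needed.

\begin{thebibliography}{99}

\bibitem{BL}
V.~Betz and S.~Le Roux.
\newblock Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains.
\newblock arXiv:1412.6979, 2014.

\bibitem{C}
O.~Catoni.
\newblock Simulated annealing algorithms and Markov chains with rare transitions.
\newblock In {\em S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, pages 69--119. Springer, 1999.

\bibitem{CNS}
E.~N.~M. Cirillo, F.~R. Nardi, and J.~Sohier.
\newblock Metastability for general dynamics with rare transitions: escape time and critical configurations.
\newblock arXiv:1412.7923, 2014.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
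\newblock {\em Large deviations techniques and applications}.
\newblock Springer, 2nd edition, 1998.

\bibitem{F77}
M.~Freidlin.
\newblock Sublimiting distributions and stabilization of solutions of parabolic equations with a small parameter.
\newblock {\em Soviet Math. Dokl.}, 18(4):1114--1118, 1977.

\bibitem{F14}
M.~Freidlin.
\newblock On stochastic perturbations of dynamical systems with a ``rough'' symmetry. Hierarchy of Markov chains.
\newblock arXiv:1406.4792, 2014.

\bibitem{FK}
M.~Freidlin and L.~Koralov.
\newblock Metastable distributions of Markov chains with rare transitions.
\newblock {\em J. Stat. Phys.}, 167:1355--1375, 2017.

\bibitem{FW}
M.~Freidlin and A.~Wentzell.
\newblock {\em Random perturbations of dynamical systems}.
\newblock Springer, 3rd edition, 2012.

\bibitem{GC}
T.~Gan and M.~Cameron.
\newblock A graph-algorithmic approach for the study of metastability in Markov chains.
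\newblock arXiv:1607.00078, 2016.

\bibitem{HS}
C.-R. Hwang and S.-J. Sheu.
\newblock Large-time behavior of perturbed diffusion Markov processes with applications to the second eigenvalue problem for Fokker--Planck operators and simulated annealing.
\newblock {\em Acta Appl. Math.}, 19(3):253--295, 1990.

\bibitem{KS}
N.~V. Krylov and M.~V. Safonov.
\newblock A certain property of solutions of parabolic equations with measurable coefficients.
\newblock {\em Math. USSR Izv.}, 16(1):151--164, 1981.

\bibitem{LLS}
C.~Landim, J.~Lee, and I.~Seo.
\newblock Metastability and time scales for parabolic equations with drift 2: the general time scale.
\newblock arXiv:2402.07695, 2024.

\bibitem{LMS}
C.~Landim, D.~Marcondes, and I.~Seo.
\newblock A resolvent approach to metastability.
\newblock arXiv:2102.00998, 2021.

\bibitem{LX}
C.~Landim and T.~Xu.
\newblock Metastability of finite state Markov chains: a recursive procedure to identify slow variables for model reduction.
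\newblock arXiv:1512.06597, 2015.

\bibitem{T}
A.~Trouv\'e.
\newblock Cycle decompositions and simulated annealing.
\newblock {\em SIAM J. Control Optim.}, 34(3):966--986, 1996.

\end{thebibliography}

\end{document}
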